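\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}

\begin{document}

\title[Noncommutative Riesz transforms]{Noncommutative Riesz transforms --\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
\[ \|A^{\frac12}x\|_p\le 3p\,\max\{\|\Gamma(x,x)^{\frac12}\|_p,\ \|\Gamma(x^*,x^*)^{\frac12}\|_p\},\qquad 2\le p<\infty, \]
where $e^{-tA}$ is a semigroup of selfadjoint completely positive contractions on a finite von Neumann algebra and $\Gamma$ is its gradient form. With an unspecified constant, this was obtained by Junge and Mei for semigroups that have a Markov dilation and satisfy $\Gamma^2\ge0$. Neither hypothesis is needed here, and the order of the constant is optimal. The proof rests on the positivity of one $2\times2$ matrix, Banach's fixed point theorem and an integration over levels.
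\end{abstract}

\maketitle

{\bf Introduction:}

\noindent A Riesz transform compares two ways of taking one derivative, through a gradient and through the square root of a Laplacian. In the work of P.~A.~Meyer \cite{Me} and Bakry \cite{Ba} this comparison became a question about Markov semigroups, and Junge and Mei \cite{JM} carried it over to von Neumann algebras. The purpose of this note is to derive the main theorem of \cite{JM} from first principles.

Let $N$ be a von Neumann algebra with a normal faithful finite trace $\tau$. Let $(T_t)$ be a semigroup of completely positive contractions on $N$ which is selfadjoint, that is $\tau(T_t(a)b)=\tau(aT_t(b))$, and strongly continuous on $L_2(N)$. Then $T_t=e^{-tA}$ for a positive operator $A$ on $L_2(N)$. For $x,y\in N$ with $x,y,x^*y\in\dom(A)$ one sets
\[ 2\Gamma(x,y)=A(x^*)y+x^*A(y)-A(x^*y). \]
Meyer's problem is to compare the $L_p$ norms of $A^{1/2}x$ and $\Gamma(x,x)^{1/2}$. For the Laplacian, for instance, $\Gamma(f,f)=|\nabla f|^2$, and the problem amounts to the boundedness of the classical Riesz transforms.

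Junge and Mei \cite[Theorem 0.1]{JM} bound the first norm by the row and column versions of the second for $p\ge2$. They assume the curvature condition $\Gamma^2\ge0$ and the existence of a Markov dilation, and they work on a weak$^*$ dense $^*$-algebra $\A\subset\dom(A)$ invariant under $A$ and $T_t$. Every element of such an algebra is covered by the following statement.

\begin{theorem}\label{main}
Let $(T_t)$ be a semigroup of selfadjoint completely positive contractions as above, and let $2\le p<\infty$. If $x\in N$ and $x,x^*x,xx^*\in\dom(A)$, then
\begin{equation}\label{riesz}
\|A^{1/2}x\|_p\le 3p\,\max\{\|\Gamma(x,x)^{1/2}\|_p,\ \|\Gamma(x^*,x^*)^{1/2}\|_p\}.
\end{equation}
\end{theorem}

The two proofs in \cite{JM} are, as far as we know, the only earlier ones for general semigroups with $\Gamma^2\ge0$. Both use Hardy spaces of noncommutative martingales in continuous time. The first also needs $H^\infty$-calculus, and the second a stopped Brownian motion. For Fourier multipliers on discrete groups, Junge, Mei and Parcet \cite{JMP} obtained two-sided estimates from Pisier's method and a Khintchine inequality for crossed products. Our proof uses no martingales, square functions, interpolation or duality, and it quotes no $L_p$ estimate.

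The idea is easiest to see on a graph. Let $x$ be real and $y=A^{1/2}x$. If we modify $x$ on a set $e$, only the edges touching $e$ are affected. Hence the energy $\|y\|_2^2$ drops by at most $2\tau(e\Gamma(x,x))$. On the other hand, for each $\la>0$ there is a modification which cuts $y$ down to the level $\la$. It lowers the energy by at least $\|(y-\la)_+\|_2^2$, and it takes place on a set $e$ where $y$ has mean at least $\la$. Together these facts give a good-$\la$ inequality, which we integrate. Both facts remain true when $e$ is a projection.

The modification is an operator version of the obstacle decomposition which Ouyang, Spector and Stockdale \cite{OSS} used to prove a dimension free weak type $(1,1)$ bound on $\mathbb R^n$. The work closest to ours is that of Chen, Jiang, Li and Li \cite{CJLL}. They extended the decomposition to sub-Markovian semigroups on measure spaces and obtained the weak type bound for local gradients without any curvature assumption. By interpolation and duality this gives the lower estimate for $p\ge2$ in their setting. Ba\~nuelos, Hormozi and Volberg \cite{BHV} trace the decomposition back to Br\'ezis and Strauss \cite{BS}, construct it from a fixed point of a regularized equation, and treat certain nonlocal operators. These papers concern functions on measure spaces. The contribution of this note is the passage to operators, and the energy comparison which leads from the decomposition directly to \eqref{riesz}.

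Several other ingredients have a history. In discrete time the decomposition is the filling scheme of Chacon and Ornstein \cite{CO}. Lemma \ref{fill}\,i) is a form of Hopf's maximal lemma, proved as in Garsia \cite{Ga}; see Yeadon \cite{Ye} for the noncommutative maximal ergodic inequality. The form $Q$ in Lemma \ref{local} is the inner product of the Cipriani--Sauvageot bimodule \cite{CS} of a single map, written out. Gao, Junge, Xu and Zhang \cite{GJXZ} also work with this bimodule at a fixed time and let the time tend to $0$, in their proof of Poincar\'e inequalities. The final integration follows Burkholder and Gundy \cite{BG}; see \cite{JOW} for good-$\la$ inequalities for noncommutative martingales.

Section 1 fixes the notation. In Section 2 we prove the good-$\la$ inequality for a single map, where all operators are bounded. Theorem \ref{main} is deduced in Section 3. Section 4, which is not needed for the proof, extends \eqref{riesz} to $\dom(A^{1/2})$ and to semifinite traces, and shows that the order $p$ is optimal.

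\section{Preliminaries and notation}

For noncommutative $L_p$ spaces we refer to \cite{PX}. We write $\|a\|_p=\tau(|a|^p)^{1/p}$ and allow the value $+\infty$. The trace need not be normalized, and scalars stand for multiples of the identity. A selfadjoint $a$ decomposes as $a=a_+-a_-$ with $a_\pm\ge0$ and $a_+a_-=0$. We use without comment that $\tau(ab)\ge0$ for positive $a,b\in L_2(N)$.

\begin{lemma}\label{plus}
Let $a,b\in L_2(N)$ be selfadjoint. Then
\begin{enumerate}
\item[i)] $\|a_+-b_+\|_2\le\|a-b\|_2$;
\item[ii)] $\|a_+\|_2\le\|b\|_2$ whenever $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[ \|a_+-b_+\|_2^2=\tau\big((a_+-b_+)(a-b)\big)-\tau(a_+b_-)-\tau(b_+a_-)\le\tau\big((a_+-b_+)(a-b)\big). \]
If $a\le b$, then $\|a_+\|_2^2=\tau(a_+a)\le\tau(a_+b)$. In both cases apply the Cauchy--Schwarz inequality.
\end{proof}

Let $T:N\to N$ be selfadjoint and completely positive with $T1\le\rho$. Then
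\begin{equation}\label{contr}
\tau(Ta)=\tau(aT1)\le\rho\,\tau(a)\quad(a\ge0),\qquad \|Ta\|_2\le\rho\|a\|_2\quad(a\in N).
\end{equation}
The second estimate follows from the first and the Kadison--Schwarz inequality $T(a)^*T(a)\le\rho\,T(a^*a)$.

\section{The discrete model}

In this section $T:N\to N$ is a fixed selfadjoint completely positive map with $T1\le\rho<1$. The role of the generator is played by $I-T$. Its gradient form at a selfadjoint $x\in N$ is given by
\[ 2\Gamma_T(x)=x^2-T(x)x-xT(x)+T(x^2). \]
The binomial series $1-\sqrt{1-z}=\sum_{n\ge1}c_nz^n$ has positive coefficients with sum $1$. Therefore
\[ D:=(I-T)^{1/2}=I-S,\qquad\text{where}\quad S=\sum_{n\ge1}c_nT^n. \]
The map $S$ is again selfadjoint and completely positive with $S1\le\rho$, so it satisfies \eqref{contr}.

We first estimate how much energy can be saved by modifying $x$ on a projection.

\begin{lemma}\label{local}
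Let $x,v\in N$ be selfadjoint, and let $e$ be a projection with $v(1-e)=x(1-e)$. Then $\Gamma_T(x)\ge0$ and
\[ \|Dx\|_2^2-\|Dv\|_2^2\le2\tau\big(e\,\Gamma_T(x)\big). \]
\end{lemma}

\begin{proof}
For $a,b\in N$ put
\[ G_v(a)=\begin{pmatrix}1&-v\end{pmatrix}
\begin{pmatrix}T(vav)&T(va)\\ T(av)&T(a)\end{pmatrix}
\begin{pmatrix}1\\-v\end{pmatrix},\qquad Q_v(a,b)=\tau\big(b\,G_v(a)\big). \]
If $a\ge0$, the middle matrix is positive by complete positivity. Thus $G_v(a)\ge0$, and $Q_v(a,b)\ge0$ for $a,b\ge0$. Multiplying out gives
\begin{equation}\label{Q}
Q_v(a,b)=\tau\big(b\,T(vav)\big)+\tau\big(vbv\,T(a)\big)-\tau\big(vb\,T(va)\big)-\tau\big(bv\,T(av)\big).
\end{equation}
Since $T$ is selfadjoint, the bilinear form $Q_v$ is symmetric. With $k=1-T1\ge0$ we read off
\begin{equation}\label{ids}
\begin{split}
2\Gamma_T(v)&=G_v(1)+vkv,\\
\|Dv\|_2^2=\tau(v^2)-\tau(vT(v))&=\tfrac12Q_v(1,1)+\tau(vkv).
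\end{split}
\end{equation}
All this applies to $x$ as well. In particular $\Gamma_T(x)\ge0$.

Let $f=1-e$. Then $vf=xf$, $fv=fx$ and $vfv=xfx$, so \eqref{Q} shows that $Q_v(f,f)=Q_x(f,f)$. By positivity and symmetry,
\[ Q_v(1,1)\ge Q_v(f,f)=Q_x(1-e,1-e)\ge Q_x(1,1)-2Q_x(1,e). \]
Similarly,
\[ \tau(vkv)\ge\tau(fvkvf)=\tau(fxkxf)=\tau(xkx)-\tau(e\,xkx). \]
Inserting these two estimates in \eqref{ids}, we obtain
\[ \|Dv\|_2^2\ge\|Dx\|_2^2-\tau\big(e\,(G_x(1)+xkx)\big)=\|Dx\|_2^2-2\tau\big(e\,\Gamma_T(x)\big).\qedhere \]
\end{proof}

Next we construct a modification which saves a definite amount of energy.

\begin{lemma}\label{fill}
Let $y\in N$ be selfadjoint and $\la>0$. There is a positive $u\in N$, with support projection $e$, such that
\begin{enumerate}
\item[i)] $\la\,\tau(e)\le\tau(ey)$;
\item[ii)] $\|(y-\la)_+\|_2^2\le\|y\|_2^2-\|y-Du\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
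Let $M=\|y\|_\infty/(1-\rho)$. The set $K=\{u\in N:0\le u\le M\}$ is closed in $L_2(N)$. For $u\in K$ we have $y+Su-\la\le\|y\|_\infty+\rho M=M$, so
\[ u\longmapsto(y+Su-\la)_+ \]
maps $K$ into itself. By Lemma \ref{plus}\,i) and \eqref{contr}, this map is $\rho$-Lipschitz for the $L_2$ norm. Hence it has a fixed point $u$.

Write $w=y+Su-\la$ and $m=y-Du$. Then $u=w_+$ and $m=\la+w-u=\la-w_-$. Consequently
\[ m\le\la,\qquad me=\la e,\qquad mu=\la u. \]
Since $Su\ge0$ and $\tau(Su)\le\tau(u)$, it follows that
\begin{align*}
\tau(e\,Du)&=\tau(u)-\tau(e\,Su)\ge\tau(u)-\tau(Su)\ge0,\\
\tau(m\,Du)&=\la\tau(u)-\tau(m\,Su)\ge\la\tau(u)-\la\tau(Su)\ge0.
\end{align*}
Now $y=m+Du$. The first line gives $\tau(ey)\ge\tau(em)=\la\tau(e)$, which is i). The second gives $\|y\|_2^2\ge\|m\|_2^2+\|Du\|_2^2$. Finally $y-\la\le y-m=Du$, so $\|(y-\la)_+\|_2\le\|Du\|_2$ by Lemma \ref{plus}\,ii). This proves ii).
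\end{proof}

The two lemmas combine to the good-$\la$ inequality.

\begin{prop}\label{good}
Let $x\in N$ be selfadjoint, $y=Dx$ and $\gamma=\Gamma_T(x)$. Then
\begin{equation}\label{tail}
\|(y-\kappa-3s)_+\|_2^2\le\tfrac29\,\|(y-\kappa)_+\|_2^2+2\tau\big((\gamma-s^2)_+\big)
\end{equation}
for all $\kappa\ge0$ and $s>0$.
\end{prop}

\begin{proof}
Take $u$ and $e$ from Lemma \ref{fill} with $\la=\kappa+3s$. The element $v=x-u$ satisfies $v(1-e)=x(1-e)$ and $Dv=y-Du$. By Lemma \ref{fill}\,ii) and Lemma \ref{local},
\[ \|(y-\la)_+\|_2^2\le2\tau(e\gamma)\le2s^2\tau(e)+2\tau\big((\gamma-s^2)_+\big). \]
By Lemma \ref{fill}\,i) and the Cauchy--Schwarz inequality,
\[ 3s\,\tau(e)\le\tau\big(e(y-\kappa)\big)\le\tau\big(e(y-\kappa)_+\big)\le\tau(e)^{1/2}\|(y-\kappa)_+\|_2. \]
Hence $9s^2\tau(e)\le\|(y-\kappa)_+\|_2^2$, and \eqref{tail} follows.
\end{proof}

\section{Lower estimates for semigroups}

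We return to the semigroup $T_t=e^{-tA}$. As \eqref{tail} does not involve $\rho$, it passes to continuous time.

\begin{lemma}\label{limit}
Let $x\in N$ be selfadjoint with $x,x^2\in\dom(A)$. Then $y=A^{1/2}x$ is selfadjoint, $\gamma=\Gamma(x,x)$ is positive, and \eqref{tail} holds for all $\kappa\ge0$ and $s>0$.
\end{lemma}

\begin{proof}
For $h>0$ let $T=e^{-h^2}T_h$ and $A_h=(I-T)/h$. Proposition \ref{good}, applied to $h^{-1/2}x$, gives \eqref{tail} for
\[ y_h=A_h^{1/2}x,\qquad\gamma_h=\tfrac12\big(A_h(x)x+xA_h(x)-A_h(x^2)\big)\ge0. \]
We have $A_h=\varphi_h(A)$, where $\varphi_h(\mu)=(1-e^{-h^2-h\mu})/h$ lies between $0$ and $h+\mu$ and tends to $\mu$ as $h\to0$. By the spectral theorem and dominated convergence, $y_h\to y$ and $\gamma_h\to\gamma$ in $L_2(N)$. By Lemma \ref{plus}\,i), all three terms of \eqref{tail} converge.
\end{proof}

The remaining step concerns only the distributions of $y$ and $\gamma$.

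\begin{lemma}\label{integ}
Let $y\in L_2(N)$ be selfadjoint and $\gamma\in L_1(N)$ be positive. If \eqref{tail} holds for all $\kappa\ge0$ and $s>0$, then
\[ \|y_+\|_p^p\le6(p-1)(3p)^{p-2}\,\|\gamma^{1/2}\|_p^p,\qquad2\le p<\infty. \]
\end{lemma}

\begin{proof}
Put $F(t)=\|(y-t)_+\|_2^2$. For $p=2$, take $\kappa=0$ and let $s\to0$. This gives $\frac79F(0)\le2\tau(\gamma)$, which suffices.

Let $p>2$ and $q=p/(p-1)$. With $\kappa=t/q$ and $s=t/(3p)$, inequality \eqref{tail} reads
\begin{equation}\label{tail2}
F(t)\le\tfrac29F(t/q)+2\tau\Big(\big(\gamma-\tfrac{t^2}{(3p)^2}\big)_+\Big),\qquad t>0.
\end{equation}
For $\xi\ge0$ we have
\[ \int_0^\infty t^{p-3}(\xi-t)_+^2\,dt=\frac{2\xi^p}{p(p-1)(p-2)},\qquad
\int_0^\infty t^{p-3}(\xi^2-t^2)_+\,dt=\frac{2\xi^p}{p(p-2)}. \]
By Tonelli's theorem we may integrate these identities against the spectral distributions of $y_+$ and $\gamma^{1/2}$.

The integral $J_R=\int_0^Rt^{p-3}F(t)\,dt$ is finite for $R<\infty$, because $F\le\|y\|_2^2$. Moreover $q^{p-2}\le(1+\frac1{p-1})^{p-1}<3$, so
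\[ \int_0^Rt^{p-3}F(t/q)\,dt=q^{p-2}J_{R/q}\le3J_R. \]
Multiplying \eqref{tail2} by $t^{p-3}$ and integrating over $(0,R)$, we find
\[ J_R\le\frac23J_R+\frac{4(3p)^{p-2}}{p(p-2)}\,\|\gamma^{1/2}\|_p^p. \]
Subtract $\frac23J_R$ and let $R\to\infty$. Since $J_R$ increases to $2\|y_+\|_p^p/\big(p(p-1)(p-2)\big)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work on $M_2(N)$ with the trace $\mathrm{Tr}\otimes\tau$ and the semigroup $\mathrm{id}\otimes T_t$, whose generator acts entrywise. Let
\[ X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
Y=A^{1/2}X=\begin{pmatrix}0&A^{1/2}x\\(A^{1/2}x)^*&0\end{pmatrix}. \]
Then $X$ is selfadjoint, both $X$ and $X^2=\diag(xx^*,x^*x)$ lie in the domain of the generator, and
\[ \Gamma(X,X)=\diag\big(\Gamma(x^*,x^*),\Gamma(x,x)\big). \]
Conjugation by $\diag(1,-1)$ turns $Y$ into $-Y$. Hence $\|Y_+\|_p^p=\frac12\|Y\|_p^p=\|A^{1/2}x\|_p^p$. Lemmas \ref{limit} and \ref{integ} now give
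\[ \|A^{1/2}x\|_p^p\le6(p-1)(3p)^{p-2}\big(\|\Gamma(x,x)^{1/2}\|_p^p+\|\Gamma(x^*,x^*)^{1/2}\|_p^p\big). \]
Since $12(p-1)\le(3p)^2$, this implies \eqref{riesz}.
\end{proof}

\section{Applications and extensions}

\subsection{The form domain}
When an invariant algebra exists, as is assumed throughout \cite{JM}, the estimate holds for every element of finite energy.

\begin{cor}
Let $\A\subset N\cap\dom(A)$ be a weak$^*$ dense $^*$-algebra with $T_t(\A)\subset\A$ for all $t$. Then $\Gamma$ extends from $\A$ to a continuous $L_1(N)$-valued sesquilinear form on $\dom(A^{1/2})$, equipped with the graph norm. With this extension, \eqref{riesz} holds for all $x\in\dom(A^{1/2})$.
\end{cor}

\begin{proof}
The space $\A$ is dense in $L_2(N)$ and invariant under the semigroup. It is therefore a core for $A$ \cite[Proposition II.1.7]{EN}, and hence for $A^{1/2}$. For $a\in\A$ we have $\Gamma(a,a)\ge0$ by Lemma \ref{limit} and the matrix construction above. Also $\tau(A(a^*a))\ge0$ by \eqref{contr}. Thus
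\[ \|\Gamma(a,a)\|_1=\|A^{1/2}a\|_2^2-\tfrac12\tau(A(a^*a))\le\|A^{1/2}a\|_2^2. \]
Polarization and scaling give $\|\Gamma(a,b)\|_1\le2\|A^{1/2}a\|_2\|A^{1/2}b\|_2$, and $\Gamma$ extends.

Let $x_n\in\A$ tend to $x$ in the graph norm, and form the matrices $X_n,X,Y_n,Y$ as before. Then $Y_n\to Y$ in $L_2$ and $\Gamma(X_n,X_n)\to\Gamma(X,X)$ in $L_1$. The functional $\tau(a_+)=\frac12(\|a\|_1+\tau(a))$ is continuous in $L_1$. So \eqref{tail} holds for $Y$ and $\Gamma(X,X)$, and we conclude with Lemma \ref{integ} as before.
\end{proof}

\subsection{Semifinite traces}
Theorem \ref{main} remains true for a normal faithful semifinite trace and normal maps $T_t$. The following changes are needed.

In Lemma \ref{local} one takes $x,v\in N\cap L_2(N)$. Then $G_v(a)\in L_1(N)$ for all $a\in N$, and the computation stands. For selfadjoint $z\in L_2(N)$ and $\la>0$, the support of $(z-\la)_+$ has trace at most $\la^{-2}\|z\|_2^2$. Hence the proof of Lemma \ref{plus} applies to $a=z-\la$ and $b=z'-\la$ in i), and to $a=z-\la$ and $b\in L_2(N)$ in ii). In Lemma \ref{fill} one takes $y\in N\cap L_2(N)$ and replaces $K$ by $K\cap L_2(N)$. Then $e$ and $u$ have finite trace, and the proof stands. Finally, the last term of \eqref{tail} still converges in Lemma \ref{limit}. Indeed, if $r$ is the support of $(z-s^2)_+$, then
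\[ \tau\big((z-s^2)_+\big)-\tau\big((z'-s^2)_+\big)\le\tau\big(r(z-z')\big)\le s^{-2}\|z\|_2\,\|z-z'\|_2. \]

\subsection{Growth of the constant}
Let $x$ be as in Lemma \ref{limit} and suppose that $\Gamma(x,x)\le1$. Iterating \eqref{tail} with $s=1$ gives the exponential decay
\[ \|(A^{1/2}x-3n)_+\|_2^2\le(2/9)^n\,\|A^{1/2}x\|_2^2,\qquad n=1,2,\dots. \]

\begin{rem}
The order $p$ in \eqref{riesz} cannot be improved, even when $\Gamma^2\ge0$. For $A=-d^2/d\theta^2$ on the circle we have $\Gamma(x,x)=|x'|^2$ and $A^{1/2}x=H(x')$, where $H$ is the conjugation operator. By Pichorides' theorem \cite{Pi}, the norm of $H$ on $L_p$ is $\cot(\pi/2p)$ for $p\ge2$. Restricting to functions of mean zero costs at most a factor $2$. Hence the best constant in \eqref{riesz} is at least $\frac12\cot(\pi/2p)\sim p/\pi$.
\end{rem}

\end{document}
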